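\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exponent bounds and a locked phase for rice-pile models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous results for one-dimensional rice piles with random
thresholds, in which a toppling spreads $N$ grains over the next $N$ columns.
For the local rule, which includes the Oslo model, we prove power-law bounds
that confine the avalanche exponent to $3/2\le\tau\le8/5$. The same bounds hold
for nonlocal rules when the highest thresholds are rare. For a nonlocal rule
with a narrow range of thresholds the slope of the pile locks, and $\tau=4/3$
exactly at times polynomial in the system size. A single relaxation rule thus
gives rise to two universality classes. We also show that the local unlimited
rule of Amaral and Lauritsen is a sorting process, which cannot have the
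exponents assigned to it.
\end{abstract}

\maketitle

Since the work of Bak, Tang and Wiesenfeld \cite{BTW}, slowly driven piles of
grains have been the standard testing ground for self-organized criticality.
The observation of power-law avalanches in piles of rice \cite{Rice} led to
one-dimensional models with stochastic toppling rules, of which the best known
is the Oslo model \cite{Oslo}. Such models are classified by the exponents in
the scaling form
\begin{equation}
P(s,L)=s^{-\tau}f(s/L^{\nu})
\label{fss}
\end{equation}
for the probability of an avalanche of size $s$ in a pile of length $L$. Since
$\langle s\rangle\sim L$, this form gives $\tau=2-1/\nu$ and
$\langle s^k\rangle\sim L^{1+\nu(k-1)}$.

Amaral and Lauritsen \cite{AL} simulated stochastic versions of the four rules
of Ref.~\cite{KNWZ}, which are local ($L$) or nonlocal ($N$), and limited ($l$)
or unlimited ($u$). They placed $Ll$ and $Lu$ in the local linear interface
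(LLI) class \cite{PB}, with $\tau\approx1.55$. For $Nl$ and $Nu$ they found
$\tau\approx1.35$ and $1.63$, and attributed the new values to the nonlocal
relaxation. Marko\v{s}ov\'a found $1.35$ again in a related model \cite{Mark}.
For the Oslo model, large simulations give $\tau=1.5556(5)$ and suggest
$\nu=9/4$ \cite{GDM}, a value supported by a heuristic mapping \cite{SW}.
Solved cases, with $\tau=4/3$, are directed models, in which topplings carry
slope preferentially one way \cite{directed}. For undirected rice piles we know
of no proof that confines $\tau$ to a nontrivial interval. The closest rigorous
work concerns activated random walk. There a centrally started avalanche is
known to travel a distance $m\gg\log L$ with probability much larger than
$1/m$, and a gain of a power of $m$ is open \cite{JJM}.

In this paper we prove bounds and exact values for the exponents of the limited
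rules, in the form where friction is described by random thresholds. We find
that the local rule obeys $3/2\le\tau\le8/5$. So does the nonlocal rule at the
main parameter values of Ref.~\cite{AL}, which excludes $\tau\approx1.35$ for
this form of the model. With a narrower range of thresholds the same nonlocal
rule has $\tau=4/3$. The range of the relaxation therefore does not determine
the universality class (see Table~\ref{tab}).

First, we define the models. Columns $x=1,\dots,L$ have heights $h_x$ and
slopes $z_x=h_x-h_{x+1}$, with $h_{L+1}=0$. A toppling at $x$ moves one grain
from $x$ to each of $x+1,\dots,x+N$, and grains beyond $L$ are lost. A column
topples when its slope exceeds its threshold $\theta$, and it then draws a new
threshold. The thresholds are independent, identically distributed integers,
with smallest value $a\ge N$ and largest value $b$. The pile starts empty, and
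a grain is added at $x=1$ whenever all columns are stable. The size $s$ of an
avalanche is its number of topplings. The local rule is $N=1$, and the Oslo
model has in addition $a=1$, $b=2$.

The toppling probability of Ref.~\cite{AL} is $p(z)=\min\{1,g(z-S_1)\}$ for
$z>S_1$ and zero otherwise. Making one trial at each value of the slope gives
the threshold law
\begin{equation}
P(\theta\ge z)=\prod_{j\le z}[1-p(j)].
\label{law}
\end{equation}
We call this the threshold version of their model. It has the same relaxation
rule as the original, but the original makes a trial whenever a column is
activated, even if its slope has not changed.

Some of our results require the highest thresholds to be rare, in the sense
that
\begin{equation}
NqW^{N-1}<1,\qquad q=P(\theta>b-N),\qquad
W=\max_{r}\sum_{\substack{z\ge a-N\\ z\equiv r\ (\mathrm{mod}\ N)}}P(\theta\ge z).
\label{cond}
\end{equation}
For $N=1$ this only says that $a<b$. For the values $N=2$, $S_1=6$, $g=1/8$ of
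Ref.~\cite{AL}, Eq.~(\ref{law}) gives $q<0.02$ and $W<3$, so the condition
holds. It holds for any $N$ when $g$ is small, since $W=O(1/g)$ while $q$ is
exponentially small in $1/g$.

Let $t$ count the added grains. We write $\langle\cdot\rangle$ and
$\mathrm{Prob}$ for averages over the thresholds and over the avalanches with
$t_0<t\le2t_0$, where $t_0\ge L^4$ and $L$ is large. Positive constants $c,C$
may change from line to line and never depend on $L$ or $t_0$. Our results are
the following.

(I) \emph{For every $N$ and every threshold law,}
\begin{align}
\langle\min(s,S)\rangle&\ge cS^{2/5}\qquad(1\le S\le L^{5/2}),\label{low}\\
\langle(s-S)_+\rangle&\le CL\exp(-cS^2/L^5)\qquad(S\ge0).\label{cut}
\end{align}
\emph{If Eq.~(\ref{cond}) holds, then also}
\begin{equation}
\mathrm{Prob}(s\ge S)\le CS^{-1/2}\qquad(S\ge1),
\label{tail}
\end{equation}
\emph{and for every $k>1$}
\begin{equation}
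c_kL^{1+2(k-1)}\le\langle s^k\rangle\le C_kL^{1+\frac52(k-1)}.
\label{mom}
\end{equation}

(II) \emph{Let $N=2$, $a=6$, $b=7$, as for Eq.~(\ref{law}) with $S_1=6$ and
$g=1/2$. Fix $\gamma\ge4$ and let $L^4\le t_0\le L^\gamma$. Then for every
$k>1$}
\begin{equation}
c_{k,\gamma}L^{1+\frac32(k-1)}\le\langle s^k\rangle\le
C_{k,\gamma}L^{1+\frac32(k-1)}.
\label{locked}
\end{equation}

(III) \emph{In the $Lu$ model, exactly as defined in Ref.~\cite{AL}, no
avalanche has more than $L^2$ topplings.}

None of these statements assumes Eq.~(\ref{fss}). In terms of its exponents,
(I) gives $2\le\nu\le5/2$ and $3/2\le\tau\le8/5$, and (II) gives $\nu=3/2$ and
$\tau=4/3$. The bounds in (I) are uniform in $t_0$, so they also hold in the
steady state $t_0\to\infty$.

Next, we map the pile to an interface \cite{PB}. Let $\theta(x,u)$ be the
threshold of column $x$ after $u$ topplings, extended to an independent array
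over all integers $u$. An \emph{interface} is an integer function $K$ on
$1,\dots,L$, with $K(x)=0$ for $x\le0$. After $t$ additions and $K(x)$
topplings at each $x$, the heights are
$h_x=t\delta_{x,1}+\sum_{j=1}^NK(x-j)-NK(x)$. The slopes are
$z_x=t\delta_{x,1}+(AK)(x)$, where
\begin{equation}
(AK)(x)=
\begin{cases}
NK(x+1)-(N+1)K(x)+K(x-N),&x<L,\\
\sum_{j=1}^NK(L-j)-NK(L),&x=L.
\end{cases}
\end{equation}
The operator $A$ generates a random walk that is killed at $x\le0$ and has no
drift for $x<L$. We call $K$ \emph{$t$-stable} if $z_x\le\theta(x,K(x))$ for
all $x$. Such an interface is also $t'$-stable for $t'<t$.

Toppling unstable columns in any order, from any $K_0$, ends at the smallest
$t$-stable interface $K\ge K_0$. This is the Abelian property \cite{Dhar} in
the form of a least action principle \cite{FLP}. Indeed, stable interfaces above
$K_0$ exist, because $A$ maps some positive integer vector to a negative one.
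The topplings cannot cross any of them, because the off-diagonal entries of $A$
are nonnegative. The actual toppling numbers $H_t$ thus form the smallest
nonnegative $t$-stable interface.

Solving for $K$ in terms of the heights gives
$K(x)=tG(x)-\sum_{y\le x}G(x-y+1)h_y$. Here $NG(x)$ is the probability that a
walk from $1$, with steps uniform on $1,\dots,N$, visits $x$. Hence
$N^{-2}\le G\le1$. Stability gives $h_y\le bL$, and the actual heights are
nonnegative, so
\begin{equation}
K(x)\ge tG(x)-bL^2\ \text{ for every $t$-stable $K$},\qquad H_t(x)\le tG(x).
\label{apriori}
\end{equation}
It follows that $cL\le\langle s\rangle\le CL$. Also, for $t\ge t_0$ every
$t$-stable interface is positive, so $H_t$ is the smallest of them all. Every
column has then toppled, and the slopes of $H_t$ lie in $[a-N,b]$.

Our main tool is the statistical tilt symmetry of elastic interfaces \cite{NF}.
For an integer function $\phi$, the array
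$\theta^\phi(x,u)=\theta(x,u+\phi(x))$ has the same law as $\theta$. The
interface $K-\phi$ sees in $\theta^\phi$ the thresholds that $K$ sees in
$\theta$, and its slopes are lower by $A\phi$. We use the ramps
$r_n(x)=(n-x)_+$, with $N<n\le L$, for which
\begin{equation}
(Ar_n)(x)=
\begin{cases}
-(n+N-x),&x\le N,\\
0,&N<x<n,\\
(n+N-x)_+,&n\le x<L,\\
\sum_{j=1}^N(n+j-L)_+,&x=L.
\end{cases}
\label{ramp}
\end{equation}
To remove the negative values at $2\le x\le N$, let $\psi(1)=(N+2)3^{N+1}$,
$\psi(x)=3^x$ for $2\le x\le N+1$, and $\psi=0$ elsewhere. Then $A\psi\ge1$ on
$2,\dots,N+1$ and $A\psi\ge0$ beyond. The function $\phi_n=r_n+(n+N)\psi$ is
nonnegative, vanishes for $x>\max(n-1,N+1)$, and obeys
\begin{equation}
(A\phi_n)(1)\ge-Cn,\qquad A\phi_n\ge0\ \text{ for }x\ge2,\qquad
A\phi_n\ge1\ \text{ at }x=2,\dots,N+1\text{ and }x=n.
\label{phi}
\end{equation}

We now prove Eqs.~(\ref{low}) and (\ref{cut}). Fix $N+2\le\ell\le L$. For
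$y\ge0$, let $T(y)$ be the largest $t$ for which some $t$-stable $K$ has
$\sum_{x\le\ell}K(x)\le y$. It is bounded, by Eq.~(\ref{apriori}). With
$F(t)=\sum_{x\le\ell}H_t(x)$ and $t\ge t_0$, we have $F(t)\le y$ exactly when
$t\le T(y)$. Let $P_\ell$ and $E_\ell$ denote conditioning on all thresholds in
the columns beyond $\ell$. We claim that
\begin{equation}
P_\ell\big[\,|T(y)-E_\ell T(y)|\ge w\,\big]\le2\exp(-cw^2/\ell^3).
\label{conc}
\end{equation}

To see this, reveal the columns $n=\ell,\ell-1,\dots,N+2$ one at a time.
Suppose that $\theta$ and $\theta'$ differ only in column $n$, and that $K$ is
$t$-stable for $\theta$. By Eq.~(\ref{phi}), $K-b\phi_n$ has a nonpositive
slope at $n$, so it is stable there whatever the threshold. It is therefore
$(t-Cn)$-stable for the array $\theta'$ shifted by $b\phi_n$, and it lies below
$K$. The shift acts only on unrevealed columns and preserves their law. Hence
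the conditional mean of $T(y)$ depends on the content of column $n$ by at most
$Cn$.

The columns $1,\dots,N+1$ are revealed last, together. If only these are
changed, then $K-b\phi_{N+1}$ is $(t-C)$-stable for the new array itself,
because its slopes in these columns are nonpositive. This last increment is
thus at most $C$. The Azuma--Hoeffding inequality for martingales with bounded
increments now gives Eq.~(\ref{conc}).

For Eq.~(\ref{cut}), take $\ell=L$ and an integer $S$. If $K$ is $t$-stable,
then $K+1$ is $(t+1)$-stable for the array shifted by $-1$. Hence
$ET(y+S)\ge ET(y)+\lfloor S/L\rfloor$, and Eq.~(\ref{conc}) gives
$P[T(y+S)=T(y)]\le C\exp(-cS^2/L^5)$. An avalanche of size $s$ at time $t$
produces $(s-S)_+$ integers $y$ with $T(y)=T(y+S)=t-1$. All of them lie in
$[0,2Lt_0]$, and summing over $y$ proves Eq.~(\ref{cut}).

For Eq.~(\ref{low}), let $Y=\lceil\ell^{5/2}\rceil$. Subtracting $m\phi_\ell$
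with a suitable integer $m=O(\sqrt\ell)$ lowers $\sum_{x\le\ell}K(x)$ by at
least $Y$. It costs at most $Cm\ell$ in $t$ and does not shift the columns
beyond $\ell$. Thus $E_\ell[T(y+Y)-T(y)]\le C\ell^{3/2}$, and with
Eq.~(\ref{conc}),
\begin{equation}
E\big[(T(y+Y)-T(y))^2\big]\le C\ell^3.
\end{equation}
Cut the range $(0,2\ell t_0]$ of $F$ into $O(t_0\ell^{-3/2})$ bins of width
$Y$. Let $n_i$ be the number of times $t\in(t_0,2t_0]$ at which $F(t)$ is in
bin $i$. Then $\sum n_i=t_0$ and $E\sum n_i^2\le Ct_0\ell^{3/2}$. The number
$B$ of occupied bins is at least $t_0^2/\sum n_i^2$, so Jensen's inequality
gives $EB\ge ct_0\ell^{-3/2}$. Between an occupied bin and the next but one,
$F$ grows by at least $Y$. Therefore $\sum_t\min(s,Y)\ge Y(B-2)/2$, and
$\langle\min(s,Y)\rangle\ge c\ell$. This is Eq.~(\ref{low}) for $S=Y$. The
remaining $S$ follow because the left side increases with $S$ and is concave.

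We turn to Eq.~(\ref{tail}). Say that an avalanche \emph{passes} $\ell<L$ if it
topples some column beyond $\ell$. We will show, under Eq.~(\ref{cond}), that
\begin{equation}
\mathrm{Prob}(\text{the avalanche passes }\ell)\le C/\ell.
\label{pass}
\end{equation}
It is enough to treat large $\ell$. Divide time into \emph{epochs}
$(t_i,t_{i+1}]$, starting from $t_0$, where $t_{i+1}$ is the first time by
which all of the columns $1,\dots,\ell$ have toppled since $t_i$. The
interfaces $H_{t_i}$ are strictly ordered on these columns.

For any threshold law, at most $C$ avalanches pass $\ell$ in one epoch. Indeed,
let $\chi=H_{t_{i+1}-1}-H_{t_i}$, so that $\chi(x)=0$ for some $x\le\ell$.
Since the slopes are bounded, $N\chi(y+1)\le(N+1)\chi(y)+C$ for all $y<L$.
Thus $\chi$ is bounded on $x+1,\dots,x+N$. Every avalanche that passes $\ell$
must topple one of these columns, which proves the claim.

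It remains to show that epochs are rare. Write $H=H_{t_i}$. Let $P_i$ denote
conditioning on the history up to $t_i$ and on all columns beyond $\ell$. The
thresholds $\theta(x,u)$ with $x\le\ell$ and $u>H(x)$ have not been used. We
call them \emph{fresh}; under $P_i$ they are independent with their original
law. We claim that for some fixed $j$ and $c>0$,
\begin{equation}
P_i\big[\Theta_{i+j+1}-\Theta_i\ge\ell/4\big]\ge c,\qquad
\Theta_i=t_i+H_{t_i}(\ell).
\label{key}
\end{equation}

Call \emph{floor} the interface obtained by adding one to $H$ on
$1,\dots,\ell$. Let $K$ be the smallest $t_i$-stable interface on or above the
floor, so that $H_{t_{i+1}}\ge K$. Let $y$ be the smallest integer with
$P_i[K(\ell)\le y]\ge1/2$. If $y>H(\ell)+\ell$, then Eq.~(\ref{key}) holds with
$c=1/2$. We therefore assume $y\le H(\ell)+\ell$ and proceed in four steps.

(a) Few epochs fit below $y$. We use the van den Berg--Kesten--Reimer (BKR)
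inequality \cite{BKR}: for independent finite-valued variables, the probability
that an event is certified by $j$ disjoint sets of variables is at most the
$j$th power of its probability. If $H_{t_{i+j+1}}(\ell)\le y$, then each of
$H_{t_{i+1}},\dots,H_{t_{i+j}}$ certifies the event $K(\ell)<y$, and they use
disjoint fresh thresholds. Hence
\begin{equation}
P_i\big[H_{t_{i+j+1}}(\ell)\le y\big]\le2^{-j}.
\label{few}
\end{equation}

(b) The interface $K$ has room for extra slope. It is reached from the floor by
topplings, so its slopes are at least $a-N$ for $N<x<\ell$, and $A(K-H)\ge-C$
for $x<\ell$. The walk generated by $A$ leaves $[1,\ell-1]$ in mean time
$O(\ell^2)$, either at $\ell$ or at $x\le0$. On the event $K(\ell)\le y$ we
therefore have $0<K-H\le C\ell^2$ on $1,\dots,\ell$.

Take $m=\lfloor\ell/4N\rfloor$ consecutive blocks of $N$ columns, starting at
$x_1=\lceil\ell/4\rceil$. Call a block \emph{free} if all its slopes are at
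most $b-N$. There are at most $(C\ell^2)^{N+1}$ possibilities for
$K(x_1-N),\dots,K(x_1)$. Each subsequent slope $z_x$ lies in a class modulo $N$
fixed by the earlier values, and it determines $K(x+1)$. A given sequence is
stable with probability $\prod_xP(\theta\ge z_x)$. Summing over one slope
gives at most $W$, or at most $q$ if the slope must exceed $b-N$. For
$0<\kappa<1$ it follows that
\begin{equation}
P_i\big[K(\ell)\le y,\ \text{fewer than $\epsilon m$ free blocks}\big]\le
(C\ell^2)^{N+1}\kappa^{-\epsilon m}\big(NqW^{N-1}+\kappa W^N\big)^m.
\end{equation}
By Eq.~(\ref{cond}) we can fix $\kappa$, and then $\epsilon>0$, so that the
right side tends to zero as $\ell\to\infty$. Averaging over the blocks, we find
a block $n,\dots,n+N-1$, depending only on the conditioning, such that
$P_i[K(\ell)\le y\text{ and this block is free}]\ge\epsilon/4$.

(c) The extra slope is absorbed with positive probability. The event $K=K_0$
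means that $K_0$ is stable and can be reached from the floor by topplings of
unstable columns. The second property involves only thresholds strictly below
$K_0$. Given $K$, the thresholds $\theta(x,K(x))$ in the block are thus
independent, and each is conditioned only to be at least $z_x$. They all equal
$b$ with probability at least $P(\theta=b)^N$. The following event therefore
has probability at least $c_1=\epsilon P(\theta=b)^N/4$: some interface $K'$ on
or above the floor has $K'(\ell)\le y$, and is $t_i$-stable even after its
slopes in the block are raised by $N$.

(d) The extra slope can be exchanged for $n$ added grains. Since $r_n\ge0$, the
shifted thresholds $\theta^{r_n}(x,u)$ with $x\le\ell$ and $u>H(x)$ are fresh.
The event in (c) thus has the same probability for $\theta^{r_n}$. When it
occurs for that array, Eq.~(\ref{ramp}) shows that $K'+r_n$ is $(t_i+n)$-stable
for $\theta$. As $r_n(\ell)=0$, we obtain
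$P_i[H_{t_i+n}(\ell)\le y]\ge c_1$. Choose $j$ with $2^{-j}\le c_1/2$. By
Eq.~(\ref{few}), with probability at least $c_1/2$ we have
$H_{t_i+n}(\ell)\le y<H_{t_{i+j+1}}(\ell)$. Then
$t_{i+j+1}>t_i+n\ge t_i+\ell/4$, which proves Eq.~(\ref{key}).

Now group the epochs in runs of $j+1$. Each run raises $\Theta$ by at least
$\ell/4$ with conditional probability at least $c$. Before time $2t_0$ we have
$\Theta\le4t_0$, so at most $16t_0/\ell+1$ of the runs begun before then can do
so. The mean number of such runs is therefore $O(t_0/\ell)$, and
Eq.~(\ref{pass}) follows.

By Eq.~(\ref{apriori}), the mean number of topplings in the first $\ell$
columns is at most $2\ell$ per avalanche. Hence
$\mathrm{Prob}(s\ge S)\le C/\ell+2\ell/S$. Taking $\ell=\lfloor\sqrt S\rfloor$
gives Eq.~(\ref{tail}) for $S<L^2$, and Markov's inequality gives it for larger
$S$. In particular, for a small fixed $\eta$, avalanches with $s\le\eta L^2$
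contribute less than half of $\langle s\rangle$. Thus
$\langle s^k\rangle\ge(\eta L^2)^{k-1}\langle s\rangle/2$. The upper bound in
Eq.~(\ref{mom}) follows from Eq.~(\ref{cut}) and the identity
$\langle s^k\rangle=k(k-1)\int_0^\infty S^{k-2}\langle(s-S)_+\rangle\,dS$. This
completes the proof of (I).

Next, we consider the model in (II), for which Eq.~(\ref{cond}) fails. For
$t_0\le t\le2t_0$, write $H_t(x)=(L-x)^2+U_t(x)$ and $d_x=U_t(x-1)-U_t(x)$.
Then
\begin{equation}
z_x=6+d_{x-1}+d_x-2d_{x+1}\quad(3\le x<L),\qquad z_L=5+d_{L-1}+2d_L,
\label{zd}
\end{equation}
and all slopes are at most $7$. We first show that beyond a thin boundary layer
$U_t$ is a \emph{staircase}: it is nonincreasing, with unit steps at least two
columns apart.

For $x\ge3$ we have $U_t(x)\le u^*\equiv\max\{U_t(x-1),U_t(x-2)\}$. Otherwise,
replacing $U_t$ by $\min(U_t,u^*)$ on the columns from $x$ onward would give a
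smaller stable interface. Each lowered column would have slope at most $6$, and
the other slopes could only decrease. Consequently, if $d_x\le-1$ and $x\ge4$,
then $d_{x-1}\ge-d_x$, and $z_{x-1}\le7$ gives $d_{x-2}\le3d_x+1\le2d_x$. A
negative value thus at least doubles every two columns toward the wall. Since
$|d_x|\le3t_0$, there is an $x_0=O(\log L)$ such that $d_x\ge0$ for
$x\ge x_0-3$.

Two consecutive positive values of $d_x$ would propagate, by Eq.~(\ref{zd}), to
the end of the pile and give $z_L\ge8$. A value $d_x\ge2$ with $x\ge x_0-2$
would force $d_{x+1}\ge1$, or $z_L\ge9$ if $x=L$. Hence $U_t$ is a staircase
from $x_0-2$ onward, and there
\begin{equation}
h_x-6(L-x)=5+d_{x-1}+2d_x\in\{5,6,7\}\qquad(x\ge x_0).
\label{profile}
\end{equation}
The slope is locked at $6$. A logarithmic boundary layer was found earlier for
the deterministic version of this rule \cite{PR}.

The boundary layer has little effect on the avalanches. By Eq.~(\ref{profile})
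and the bound on the slopes, one avalanche changes each of the first $x_0$
heights by $O(x_0)$. By conservation of grains, each of these columns topples
$O(x_0^2)$ times. The layer therefore contributes $O(\log^3L)$ to $s$, and the
entrance level $u_t=U_t(x_0-1)$ grows by $O(\log^2L)$ per avalanche.

Call the site $(x,u)$ \emph{strong} if $\theta(x,(L-x)^2+u)=7$, and extend the
array independently beyond $L$. By Eq.~(\ref{zd}), stability of a staircase
away from the end means the following. For each step, at column $x$ down to
level $u$, the site $(x,u)$ is strong. In addition, $(x+1,u)$ is strong or
there is another step at $x+2$. At the end of the pile the requirements are no
stricter. We accordingly call $(x,u)$ \emph{good} if it is strong and either
$(x+1,u)$ is strong or $(x+2,u-1)$ is good. This recursion terminates with
probability one.

Let $V^u$ be the staircase that has level $u$ to the left of $x_0$ and puts
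each step on the first good site of the next level, at least two columns beyond
the previous step. It is stable from $x_0$ onward. If $u>u_t$, replacing $U_t$
by $\min(U_t,V^u)$ on these columns preserves stability, so $U_t\le V^u$ there.

Conversely, consider a staircase that enters at level at least $u$ and is
stable on $x_0,\dots,\ell-1$, for some $\ell\le L$. All its steps up to $\ell$
are on good sites, except possibly for a final chain of steps two columns
apart. By induction on the level, it lies on or above $V^u$ before this chain.
It therefore lies on or above $V^u-\Lambda-1$ up to $\ell$. Here $\Lambda$ is
the longest run of strong sites in the direction $(2,-1)$ within $x\le L$,
$|u|\le3t_0$, a region containing all the sites that we need. A union bound
gives $E\Lambda^k=O(\log^kL)$.

The staircase $V^u$ is a renewal process. Suppose that its present level is $u$
and that its next step is allowed at $x$. Let $\lambda$ be the length of the
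run of strong sites $(x,u-1),(x+2,u-2),\dots$. Let $\mu$ be the largest
$m\in\{1,\dots,\lambda\}$ for which $(x+2m-1,u-m)$ is strong, or zero if there
is none. The staircase makes $\mu$ steps, at $x,x+2,\dots$, and has no step at
$x+2\mu$. If $\mu<\lambda$, it has none at $x+2\mu+1$ either. The construction
restarts at level $u-\mu$ and column $x+\Delta$, where $\Delta=2\mu+1$ if
$\mu=\lambda$ and $\Delta=2\mu+2$ otherwise. It never returns to a site already
examined.

The pairs $(\Delta,\mu)$ are thus independent and identically distributed, with
exponential tails. Both $(1,0)$ and $(3,1)$ occur, so $\mu/\Delta$ is not
constant. With $v=E\mu/E\Delta$, the central limit theorem for renewal
processes shows that $[V^u(x)-u+v(x-x_0)]/\sqrt{x-x_0}$ tends to a Gaussian of
positive variance. Doob's maximal inequality shows that
\begin{equation}
\xi_u\equiv\Lambda+1+\max_{x_0\le x\le L}|V^u(x)-u+v(x-x_0)|
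\quad\text{obeys}\quad E\xi_u^k\le C_kL^{k/2}.
\end{equation}
The two comparisons above give
\begin{equation}
u-\xi_u\le U_t(x)+v(x-x_0)\le u'+\xi_{u'}\qquad
\text{if }u\le u_t<u'\text{ and }x\ge x_0.
\label{sand}
\end{equation}

Let $R=\lceil M\sqrt L\rceil$, with $M$ a large constant. For the upper bound
in Eq.~(\ref{locked}), group the avalanches according to
$m=\lfloor u_{t-1}/R\rfloor$. There are $O(t_0/R)$ groups. By
Eq.~(\ref{sand}), group $m$ makes at most $L(2R+\xi_{mR}+\xi_{(m+2)R})$
topplings outside the boundary layer. Since $\sum s^k\le(\sum s)^k$, we get
$\langle s^k\rangle\le C(LR)^k/R+C\log^{3k}L$, as required.

For the lower bound, take $\ell=\lfloor L/2\rfloor$. Consider the stretch of
time from the first $t$ with $u_t\ge mR$ to the first with $u_t\ge(m+3)R$. For
large $M$, each of $\xi_{(m+1)R}$, $\xi_{(m+3)R}$ and $\xi_{(m+4)R}$ is at most
$R/2$, jointly with probability at least $3/4$. Then, by Eq.~(\ref{sand}),
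every column beyond $\ell$ topples at least $R$ times during the stretch.
Moreover, $U_t(\ell)\le y\equiv(m+5)R-v(\ell-x_0)$ throughout.

Now consider the event that some staircase, stable on $x_0,\dots,\ell-1$,
enters at level at least $mR$ and is at most $y$ at $\ell$. It implies
$V^{mR}(\ell)\le y+\Lambda+1$. By the central limit theorem its probability is
at most $1-c$, where $c>0$ depends on $M$. By the BKR inequality there is a
fixed $J$ such that $J$ disjoint staircases of this kind exist with probability
at most $1/4$.

With probability at least $1/2$, the stretch therefore contains fewer than $J$
of the times $t_i$, so at most $CJ$ of its avalanches pass $\ell$. These make
at least $LR/2$ topplings, and hence $\sum s^k\ge c(LR)^k$ over the stretch. By
Eq.~(\ref{apriori}), the window $(t_0,2t_0]$ contains at least $ct_0/R$
disjoint stretches. Thus $\langle s^k\rangle\ge c(LR)^k/R$, which completes the
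proof of (II).

Finally, we prove (III). In the $Lu$ model an active column with $z_x>S_1$
passes, with probability $p(z_x)$, exactly $z_x-S_1$ grains to its right
neighbor. A column is active if it or one of its neighbors toppled in the
previous time step \cite{AL}. Put $w_x=h_x-S_1(L+1-x)$, so that
$z_x-S_1=w_x-w_{x+1}$. A toppling at $x<L$ exchanges $w_x$ with the smaller
value $w_{x+1}$. A toppling at $L$ replaces a positive $w_L$ by zero.

Neighboring columns never topple together. Indeed, if all topplings in one time
step are at columns of one parity, these columns are left with slopes at most
$S_1$. Only their neighbors can then topple in the next step.

An avalanche is therefore a partial sorting of $w_1,\dots,w_L$. Each exchange
removes one inversion, and there are at most $L(L-1)/2$ at the start. A
toppling at $L$ lowers the number $m$ of positive entries by one and creates at
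most $m-1$ inversions. The total number of topplings is at most
$L(L-1)/2+\sum_{m=1}^Lm=L^2$. Thus $\nu\le2$, whereas Ref.~\cite{AL} reports
$\nu=2.26\pm0.03$, also when topplings are counted. Either those simulations
were not asymptotic or they used a rule other than the printed one. The local
unlimited rule of Ref.~\cite{Mark} moves only about half the slope and is not
affected.

The window in (I) has a simple meaning for the interface, whose roughness
exponent is $\nu-1$ \cite{PB}. Its ends correspond to the values $1$ and $3/2$,
which depinning theory expects on heuristic grounds to be a lower bound
\cite{NF} and an upper bound \cite{Larkin}. Several ingredients of our proofs
come from other problems. Stable toppling numbers were treated as percolation
paths in Ref.~\cite{HJJ}. Martingale concentration goes back to first-passage
percolation \cite{Kesten}, and shifts of the environment give exponent bounds
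for minimal surfaces \cite{DEHP}. Counts of distinct optimal paths give
avalanche bounds for a solvable directed polymer \cite{SZ}.

Our results leave several questions open. They do not fix the LLI exponents or
exclude the endpoint $\tau=3/2$. They do not cover lifetimes, the $Nu$ model,
or the limit $t_0\to\infty$ of the locked pile. They also do not decide the
class of the $Nl$ model with its original schedule of trials. By (I), the value
$\tau\approx1.35$ measured at $g=1/8$ must come either from that schedule or
from a crossover. A crossover is plausible, because a uniform integer tilt of
$K$ changes the heights by a multiple of $N(N+1)/2=3$, and the measured mean
slope $9.1$ \cite{AL} is close to such a multiple. We offer this only as a
conjecture.

In summary, we prove power-law bounds on the avalanche distribution of rice
piles with random thresholds. They give $3/2\le\tau\le8/5$ for the Oslo model,
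for every local limited rule with bounded random thresholds, and for nonlocal
limited rules whose highest thresholds are rare. With thresholds $6$ and $7$,
the nonlocal rule with $N=2$ locks and has $\tau=4/3$ and $\nu=3/2$. These are
the exponents of directed piles, although its topplings carry no net current of
slope. The threshold law can therefore change the universality class while the
relaxation rule is held fixed.

\begin{table}[h]
\caption{Exponents measured in Ref.~\cite{AL}, compared with the results proved
here. In the first three rows our results refer to the threshold versions. In
the last row they refer to the original rule.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model & $\tau$ \cite{AL} & $\nu$ \cite{AL} & $\tau$ (here) & $\nu$ (here)\\
\hline
$Ll$ & $1.55\pm0.02$ & $2.24\pm0.03$ & $[3/2,\,8/5]$ & $[2,\,5/2]$\\
$Nl$, $N=2$, $S_1=6$, $g=1/8$ & $1.35\pm0.05$ & $1.55\pm0.05$ & $[3/2,\,8/5]$ & $[2,\,5/2]$\\
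$Nl$, $N=2$, $S_1=6$, $g=1/2$ & -- & -- & $4/3$ & $3/2$\\
$Lu$ & $1.56\pm0.02$ & $2.26\pm0.03$ & -- & $\le2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{BTW} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59}, 381 (1987).
\bibitem{Rice} V. Frette {\it et al.}, Nature {\bf 379}, 49 (1996).
\bibitem{Oslo} K. Christensen, A. Corral, V. Frette, J. Feder, and T. J{\o}ssang, Phys. Rev. Lett. {\bf 77}, 107 (1996).
\bibitem{AL} L. A. N. Amaral and K. B. Lauritsen, Phys. Rev. E {\bf 56}, 231 (1997).
\bibitem{KNWZ} L. P. Kadanoff, S. R. Nagel, L. Wu, and S.-m. Zhou, Phys. Rev. A {\bf 39}, 6524 (1989).
\bibitem{PB} M. Paczuski and S. Boettcher, Phys. Rev. Lett. {\bf 77}, 111 (1996).
\bibitem{Mark} M. Marko\v{s}ov\'a, arXiv:cond-mat/9909149.
\bibitem{GDM} P. Grassberger, D. Dhar, and P. K. Mohanty, Phys. Rev. E {\bf 94}, 042314 (2016).
\bibitem{SW} A. Shapira and K. J. Wiese, arXiv:2302.13749.
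\bibitem{directed} G. Pruessner and H. J. Jensen, Phys. Rev. Lett. {\bf 91}, 244303 (2003); G. Pruessner, arXiv:cond-mat/0402564; M. Stapleton and K. Christensen, arXiv:cond-mat/0512622.
\bibitem{JJM} T. Johnson, M. Junge, and J. Meisel, arXiv:2609.31843; see also C. Hoffman, T. Johnson, M. Junge, and J. Meisel, arXiv:2605.00207.
\bibitem{Dhar} D. Dhar, Physica A {\bf 340}, 535 (2004).
\bibitem{FLP} A. Fey, L. Levine, and Y. Peres, J. Stat. Phys. {\bf 138}, 143 (2010).
\bibitem{NF} O. Narayan and D. S. Fisher, Phys. Rev. B {\bf 48}, 7030 (1993).
\bibitem{BKR} J. van den Berg and H. Kesten, J. Appl. Probab. {\bf 22}, 556 (1985); D. Reimer, Combin. Probab. Comput. {\bf 9}, 27 (2000). Our events are countable unions of events involving finitely many thresholds, and the inequality extends to them by monotone limits.
\bibitem{PR} K. Perrot and E. R\'emila, arXiv:1304.5109; arXiv:1312.4066.
\bibitem{Larkin} A. I. Larkin, Sov. Phys. JETP {\bf 31}, 784 (1970).
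\bibitem{HJJ} C. Hoffman, T. Johnson, and M. Junge, arXiv:2406.01731.
\bibitem{Kesten} H. Kesten, Ann. Appl. Probab. {\bf 3}, 296 (1993).
\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768.
\bibitem{SZ} D. Sornette and D. Zaccagnino, arXiv:2612.30712.
\end{thebibliography}

\end{document}
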